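# A short proof of well-posedness for parabolic stochastic evolution equations with adapted drift

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pronk and Veraar proved existence, uniqueness and space–time regularity of pathwise mild solutions of

$$dU=(A(t,\omega)U+F(t,U))\,dt+B(t,U)\,dW,\qquad U(0)=u_0,$$

under the Acquistapace–Terreni conditions. We give a short proof based on one pointwise increment estimate and one Picard iteration, which converges almost surely. Neither the operator nor the initial value is truncated. The proof also removes their additional hypotheses (H5) and (H5)′, and it allows the constants in the assumptions on $A$, $F$ and $B$ to depend arbitrarily on $\omega$.

## 1. The theorem

Let $W$ be a cylindrical Brownian motion on a separable Hilbert space $H$, relative to a filtration $(\mathcal F_t)_{t\in[0,T]}$. We include the null sets in $\mathcal F_0$ and identify indistinguishable processes. Measurable means strongly measurable. Real spaces are complexified where necessary.

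In the hypotheses, $L$ denotes finite constants independent of $s,t,\zeta,x,y$. They may depend on the exponents and, **in an arbitrary way, on $\omega$**.

**(A) The operators.** The $A(t)=A(t,\omega)$ are closed and densely defined on a Banach space $E_0$. Their resolvent sets contain $\Sigma=\{|\arg\zeta|<\vartheta\}\cup\{0\}$, where $\vartheta\in(\pi/2,\pi)$. For $\zeta\in\Sigma$,

$$
\begin{aligned}
\|(\zeta-A(t))^{-1}\|&\le L(1+|\zeta|)^{-1},\\
|\zeta|^\nu\,\|A(t)(\zeta-A(t))^{-1}(A(t)^{-1}-A(s)^{-1})\|&\le L|t-s|^\mu,
\end{aligned}\tag{1}
$$

where $\mu,\nu\in(0,1]$ and $\mu+\nu>1$. The adjoints $A(t)^*$ satisfy the same conditions with exponents $\mu^*,\nu^*$. For some $\zeta_0\in\Sigma$, the $\mathcal L(E_0)$-valued process $(\zeta_0-A(t))^{-1}$ is measurable and adapted.

Give $D(A(t))$ the norm $\|A(t)x\|$. Put $D^t_0=E_0$ and $D^t_\eta=(E_0,D(A(t)))_{\eta,1}$ for $0<\eta<1$. Write $|\cdot|_{\eta,t}$ for the norm of $D^t_\eta$.

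**(E) The spaces.** Let $0<\eta_+\le1$ and $0<\eta_-<\mu^*+\nu^*-1$. The spaces $(E_\eta,\|\cdot\|_\eta)$, $-\eta_-<\eta\le\eta_+$, are fixed UMD spaces of type 2, with $E_\eta\hookrightarrow E_\beta$ for $\beta\le\eta$. In particular they are reflexive. For $\eta\ge0$ they form an interpolation scale, of which we use only the inequality

$$\|x\|_\beta\le C\|x\|_0^{1-\beta/\eta}\|x\|_\eta^{\beta/\eta}\qquad(0\le\beta<\eta<\eta_+).\tag{2}$$

For $0\le\eta<\eta_+$, $0\le\theta<\eta_-$ and $\rho>\theta$, the space $E_0$ is dense in $E_{-\theta}$, and

$$\|x\|_\eta\le L|x|_{\eta,t}\quad(x\in D^t_\eta),\qquad \|(-A(t))^{-\rho}x\|_0\le L\|x\|_{-\theta}\quad(x\in E_0).\tag{3}$$

For $\theta=0$ the last inequality follows from (1).

**(N) The nonlinearities.** Let $\theta_F,\theta_B\in[0,\eta_-)$ and

$$0\le a<\sigma:=\min\{1-\theta_F,\ \tfrac12-\theta_B,\ \eta_+\}.$$

For $x\in E_a$, the processes $F(t,x)\in E_{-\theta_F}$ and $B(t,x)\in\gamma(H,E_{-\theta_B})$ are measurable and adapted. Here $\gamma(H,X)$ is the space of $\gamma$-radonifying operators. Both maps are $L$-Lipschitz in $x\in E_a$ and have norm at most $L(1+\|x\|_a)$.

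Let $S(t,s)$ be the evolution family generated by $A$. For an adapted process $u$ put

$$N_u(t)=\int_0^tF(s,u(s))\,ds,\qquad M_u(t)=\int_0^tB(s,u(s))\,dW(s).$$

Following [PV], an adapted process $U$ is a *pathwise mild solution* if almost surely, for almost all $t$,

$$
\begin{aligned}
U(t)={}&S(t,0)u_0+\int_0^tS(t,s)F(s,U(s))\,ds\\
&+S(t,0)M_U(t)-\int_0^tS(t,s)A(s)\big(M_U(t)-M_U(s)\big)\,ds.
\end{aligned}\tag{4}
$$

Here $S(t,s)$ and $S(t,s)A(s)$ are extended by continuity; see Lemma 2.

**Theorem 1.** *Assume (A), (E) and (N). Let $u_0:\Omega\to E_0$ be $\mathcal F_0$-measurable, with $u_0\in D^0_a$ almost surely. Let $\delta,\lambda>0$ satisfy $a+\delta+\lambda<\sigma$.*

1. *There is a unique adapted pathwise mild solution $U\in L^0(\Omega;C([0,T];E_a))$. Moreover, $U-S(\cdot,0)u_0\in L^0(\Omega;C^\lambda([0,T];E_{a+\delta}))$.*
2. *If $u_0\in D^0_\eta$ almost surely for some $\eta>a+\delta+\lambda$, then $U\in L^0(\Omega;C^\lambda([0,T];E_{a+\delta}))$.*

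## 2. Previous work and what is new

For deterministic $A$, the corresponding result is due to Veraar [V]. For random $A$, the operator $S(t,s)$ is in general not $\mathcal F_s$-measurable, so the usual stochastic convolution is not an Itô integral. Pronk and Veraar introduced (4) to overcome this.

Their main well-posedness result [PV, Theorems 5.5 and 5.6] is Theorem 1 under further assumptions. Their hypotheses (H1)–(H4), (HF), (HB) give (A), (E), (N), with all constants deterministic except the Hölder constants in (1). Our $E_\eta$ is their $\tilde E_\eta$, and (2) is the interpolation property they use through [V, Lemma 2.3]. They also require one of the following:

- **(H5)** The Hölder constants in (1), for $A$ and $A^*$, are bounded in $\omega$.
- **(H5)′** The space $E_0$ is separable, a space $(E_0,D(A(t,\omega)))_{\nu,r}$ is independent of $(t,\omega)$ with uniformly equivalent norms, and $A(\cdot)^{-1}$ is $\mu$-Hölder as an operator into it. The same holds for $A^*$.

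Kuehn and Neamţu [KN] extend the method, including its localization of the operator, to local solutions of quasilinear equations. Van Neerven and Veraar [NV, §6] prove maximal inequalities for the linear problem with random contractive evolution families. I know of no proof of the semilinear theorem in this generality other than that of [PV].

The present proof simplifies both halves of that argument.

**Regularity.** In [PV, Theorems 3.4 and 3.5], the three convolution terms in (4) are estimated separately in fractional Sobolev norms. This uses the Hardy–Young inequality, a fractional Hardy inequality and an extension theorem. The estimates are then combined with Sobolev regularity of stochastic integrals and Sobolev embedding. Here a single pointwise estimate, Lemma 3, treats the drift, the noise and the initial value.

**Existence and uniqueness.** In [PV], a contraction is first constructed in weighted moment norms. A local uniqueness lemma then compares equations with different operators. Finally $u_0$ is truncated, $A$ is stopped, and the resulting solutions are glued together. Hypothesis (H5)′ and an appendix on running Hölder seminorms serve to stop $A$. Here Lemma 5 replaces all these steps: we stop when one of the countably many inequalities needed for the Picard iteration first fails.

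As a result, **neither (H5) nor (H5)′ is needed**, and no uniformity in $\omega$ is needed elsewhere.

Several ingredients are borrowed. The increments $z(t)-S(t,s)z(s)$ are standard for rough evolution equations [GT]. The interpolation step in Lemma 3 is used for orbits of $S$ in [V, Lemma 2.3]. The bounds in Lemma 2 are known, and the duality argument goes back to [AFT]; we include their derivation. Random Lipschitz constants are classical for stochastic differential equations [P, Chapter V]. No result of [PV] is used.

## 3. Two classical inputs

From now on $C$ denotes deterministic constants. The letter $K$ denotes constants that may also depend on the constants $L$, and hence on $\omega$. We never need $K$ to be measurable.

### The deterministic generation theorem

Under (1), there is a strongly continuous evolution family $S(t,s)$ with $S(\cdot,s)\in C^1((s,T];\mathcal L(E_0))$ and $\partial_tS(t,s)=A(t)S(t,s)$. It satisfies

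$$\|(-A(t))^\rho S(t,s)\|\le K(t-s)^{-\rho}\quad(0\le\rho<\mu+\nu),\qquad \|A(t)S(t,s)A(s)^{-1}\|\le K,\tag{5}$$

where $K$ depends only on $\rho$, $T$ and the constants in (1). See [A, Theorem 2.3], [Y, Theorem 2.1] and [S, §2, in particular Proposition 2.4].

The Yosida approximations $A_n(t)=n^2(n-A(t))^{-1}-n$ are norm continuous in $t$. Their evolution families satisfy $S_n(t,s)x\to S(t,s)x$ for all $s\le t$ and $x\in E_0$; see [AT] and [BC].

### The Itô integral

Let $X$ be a UMD space of type 2. Let $G$ be measurable and adapted, with paths in $L^2(0,T;\gamma(H,X))$. Then $M=\int_0^\cdot G\,dW$ is continuous and adapted, $M(\cdot\wedge\tau)=\int_0^\cdot 1_{[0,\tau]}G\,dW$ for stopping times $\tau$, and

$$\mathbb E\sup_t\|M(t)\|^p\le C\,\mathbb E\Big(\int_0^T\|G\|^2\,ds\Big)^{p/2}\qquad(2\le p<\infty).\tag{6}$$

See [B, NVW]. Our stopping times take values in $[0,T]$ and are only required to satisfy $\{\tau<t\}\in\mathcal F_t$. The stopping identity extends to them by approximation with $(\tau+1/n)\wedge T$.

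For a continuous path $f$ define

$$f^\sharp_\alpha(t)=\sup_{0\le s<t}\frac{\|f(t)-f(s)\|}{(t-s)^\alpha},\qquad f^\sharp_\alpha(0)=0,\qquad [f]_{\alpha,t}=\sup_{r\le t}f^\sharp_\alpha(r).$$

Thus $[f]_{\alpha,t}$ is the Hölder seminorm on $[0,t]$. It is nondecreasing and left continuous in $t$.

By (6) and Hölder's inequality,

$$\mathbb E\|M(t\wedge\tau)-M(s\wedge\tau)\|^p\le C|t-s|^{p/2-1}\,\mathbb E\int_0^\tau\|G\|^p\,dr.$$

Kolmogorov's continuity criterion therefore gives

$$\mathbb E[M]_{\alpha,\tau}^p\le C\,\mathbb E\int_0^\tau\|G\|^p\,dr\qquad(0<\alpha<\tfrac12-\tfrac2p).\tag{7}$$

Stopping when $\int_0^t\|G\|^p\,dr$ reaches a level $b>0$, we obtain for every $c>0$

$$\mathbb P\big([M]_{\alpha,T}^p>c\big)\le \frac{Cb}{c}+\mathbb P\Big(\int_0^T\|G\|^p\,dr\ge b\Big).\tag{8}$$

## 4. The pathwise estimate

In Lemmas 2 and 3, $\omega$ is fixed.

**Lemma 2.** *Let $0\le\eta<1$, $0\le\theta<\rho<\eta_-$ and $s<t$. Then*

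$$|S(t,s)x|_{\eta,t}+(t-s)^{-\eta}\|S(t,s)x-x\|_0\le K|x|_{\eta,s}.\tag{9}$$

*Moreover, $S(t,s)$ extends to $E_{-\theta}$. For $x\in E_{-\theta}$, the map $s\mapsto S(t,s)x$ belongs to $C^1([0,t);D^t_\eta)$, and*

$$|\partial_s^jS(t,s)x|_{\eta,t}\le K(t-s)^{-j-\eta-\rho}\|x\|_{-\theta}\qquad(j=0,1).\tag{10}$$

*The operator $-\partial_sS(t,s)$ is the continuous extension of $S(t,s)A(s)$.*

*Proof.* By (5), inequality (9) holds for $\eta=0$. It also holds for $\eta=1$, with $|x|_{1,s}=\|A(s)x\|_0$, by (5) and the identity $S(t,s)x-x=\int_s^tA(r)S(r,s)x\,dr$. Real interpolation gives (9).

Fix $t$. The operators $A((t-r)_+)^*$, $r\in[0,T]$, are densely defined by reflexivity and satisfy (1) with constants independent of $t$. Let $V$ be their evolution family. The function $r\mapsto\langle S(r,s)x,V(t-r,0)x^*\rangle$ is continuous on $[s,t]$ and has derivative zero on $(s,t)$. Hence $S(t,s)^*=V(t-s,0)$.

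It follows that $S(t,\cdot)$ is $C^1$ in operator norm on $[0,t)$, and that $\partial_sS(t,s)=-S(t,s)A(s)$ on $D(A(s))$. For $x\in E_0$ and $j=0,1$ we also get

$$\langle\partial_s^jS(t,s)x,x^*\rangle=\big\langle(-A(s))^{-\rho}x,\ (-A(s)^*)^{j+\rho}V(t-s,0)x^*\big\rangle.$$

Since $1+\rho<\mu^*+\nu^*$, we may apply (5) to $V$. Together with (3), this proves (10) for $\eta=0$ and $x\in E_0$. The bound and the $C^1$ property extend to $x\in E_{-\theta}$ by density, as does the identity

$$\partial_s^jS(t,s)=S(t,m)\,\partial_s^jS(m,s)\qquad(s<m\le t).\tag{11}$$

Finally, $|y|_{\eta,t}\le C\|y\|_0^{1-\eta}\|A(t)y\|_0^\eta$. So by (5), $S(t,m):E_0\to D^t_\eta$ has norm at most $K(t-m)^{-\eta}$. Now (11) gives the $C^1$ property in $D^t_\eta$, and the choice $m=(s+t)/2$ gives (10). ∎

For continuous $f:[0,T]\to E_{-\theta}$ and $s<t$, define

$$I_{s,t}f=S(t,s)\big(f(t)-f(s)\big)+\int_s^t\partial_rS(t,r)\big(f(t)-f(r)\big)\,dr\tag{12}$$

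whenever the integral converges absolutely in $E_0$. Put $\mathcal If(t)=I_{0,t}f$ and $\mathcal If(0)=0$. The second line of (4) is then $\mathcal IM_U(t)$.

The drift term has the same form. If $f=\int_0^\cdot g\,ds$, Fubini's theorem turns the integral in $I_{0,t}f$ into $\int_0^t(S(t,s)-S(t,0))g(s)\,ds$. Thus

$$\mathcal If(t)=\int_0^tS(t,s)g(s)\,ds.\tag{13}$$

By (10), Fubini's theorem applies whenever $\int_0^t(t-s)^{-\rho}\|g(s)\|_{-\theta}\,ds<\infty$ for some $\rho\in(\theta,\eta_-)$. Since $\eta_-<1$, this includes all bounded measurable $g$.

**Lemma 3.** *Let $0\le\beta<\eta<\eta_+$, $0\le\theta<\eta_-$ and $\alpha>\eta+\theta$. Let $f:[0,T]\to E_{-\theta}$ be continuous. Then $\mathcal If(t)$ exists in $E_\eta$ whenever $f^\sharp_\alpha(t)<\infty$. For such times $s<t$,*

$$\|\mathcal If(t)-\mathcal If(s)\|_\beta\le K(t-s)^{\eta-\beta}\big(f^\sharp_\alpha(t)+f^\sharp_\alpha(s)\big).\tag{14}$$

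*For $x\in D^0_\eta$ and all $s<t$,*

$$\|S(t,0)x-S(s,0)x\|_\beta\le K(t-s)^{\eta-\beta}|x|_{\eta,0}.\tag{15}$$

*Proof.* Choose $\rho\in(\theta,\eta_-)$ with $\eta+\rho<\alpha$. Inserting (10) into (12) gives absolute convergence and

$$|I_{s,t}f|_{\xi,t}\le K(t-s)^{\alpha-\rho-\xi}f^\sharp_\alpha(t)\qquad(\xi=0,\eta).$$

With $z=\mathcal If$, this yields

$$|z(t)|_{\eta,t}\le Kf^\sharp_\alpha(t),\qquad \|I_{s,t}f\|_0\le K(t-s)^\eta f^\sharp_\alpha(t).$$

Put $h=f(t)-f(s)$. By (11),

$$z(t)-S(t,s)z(s)=S(t,0)h+\int_0^s\partial_rS(t,r)h\,dr+\int_s^t\partial_rS(t,r)\big(f(t)-f(r)\big)\,dr=I_{s,t}f.$$

Thus $z(t)-z(s)=I_{s,t}f+(S(t,s)-1)z(s)$. Writing $Q=f^\sharp_\alpha(t)+f^\sharp_\alpha(s)$, we obtain from (9) and (3), respectively,

$$\|z(t)-z(s)\|_0\le KQ(t-s)^\eta,\qquad \|z(t)-z(s)\|_\eta\le KQ.$$

Now (2) gives (14).

For $z(t)=S(t,0)x$ we have $z(t)=S(t,s)z(s)$, and $|z(t)|_{\eta,t}\le K|x|_{\eta,0}$ by (9). So the same two bounds hold with $Q=|x|_{\eta,0}$, and (15) follows. ∎

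As a consequence,

$$S(\cdot,0)x\in C([0,T];E_a)\qquad\text{for }x\in D^0_a.\tag{16}$$

Indeed, (15) proves this for $x$ in the dense subspace $D(A(0))$, and $\sup_t\|S(t,0)x\|_a\le K|x|_{a,0}$ by (3) and (9).

We next check that these pathwise constructions are adapted.

**Lemma 4.** *In Lemma 3, let $f$ be a continuous adapted process with $f^\sharp_\alpha(t)<\infty$ almost surely. Then $\mathcal If(t)$ and $S(t,0)u_0$ are $\mathcal F_t$-measurable in every space $E_\beta$, $\beta\ge0$, in which they take their values.*

*Proof.* By the resolvent identity and continuity of inversion, $A_n$ is adapted. The Dyson series for $S_n(t,s)$ involves only $A_n$ on $[s,t]$, so $S_n(t,s)$ is $\mathcal F_t$-measurable. Hence $S(t,s)x$ is $\mathcal F_t$-measurable in $E_0$ for $x\in E_0$.

By density and difference quotients, the same holds for $\partial_s^jS(t,s)x$ with $s<t$, $j=0,1$ and $x\in E_{-\theta}$. By approximation with simple functions, $x$ may be any $\mathcal F_t$-measurable random variable. The integral in (12) is an improper Riemann integral of a continuous function. This proves the claim for $\beta=0$.

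For $\beta>0$, the values lie almost surely in $X_\beta=E_\beta\cap X_0$, for some closed separable subspace $X_0\subset E_0$. The closed subspace $X_\beta$ of $E_\beta$ is reflexive, and countably many elements of $E_0^*$ separate its points. Their span is therefore dense in $X_\beta^*$. So $X_\beta$ is separable and the random variables are weakly measurable in it. Pettis's theorem finishes the proof. ∎

## 5. A Gronwall lemma with an anticipating constant

The constant $K$ in Lemma 3 depends on the whole path of $A$ and need not have any moments. The next lemma shows that this does no harm.

**Lemma 5.** *Let $Y_k,R_k$, $k\ge0$, be finite, nondecreasing, adapted processes starting at $0$, with $Y_k$ continuous and $R_k$ left continuous. Let $C$ be a constant and let $K:\Omega\to[0,\infty)$ be any function. Suppose that*

$$\mathbb ER_k(\tau)\le C\,\mathbb EY_k(\tau)$$

*for all $k$ and all stopping times $\tau$, and that almost surely, for all $k$ and $t$,*

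$$Y_{k+1}(t)\le K\int_0^tR_k(s)\,ds.$$

*Then $\sum_k2^kR_k(T)<\infty$ almost surely.*

*Proof.* For $n\ge1$ let

$$\tau_n=T\wedge\inf\Big\{t:\ Y_0(t)>n,\ \text{ or }\ Y_{k+1}(t)>n\int_0^tR_k\,ds\ \text{ for some }k\Big\}.$$

These are countably many strict inequalities between continuous adapted processes. Testing them at rational times shows that $\{\tau_n<t\}\in\mathcal F_t$. None of them holds at time $0$, so by continuity none holds on $[0,\tau_n]$.

Hence $e_k(t)=\mathbb EY_k(t\wedge\tau_n)$ satisfies $e_0\le n$ and

$$e_{k+1}(t)\le n\int_0^t\mathbb ER_k(s\wedge\tau_n)\,ds\le nC\int_0^te_k(s)\,ds.$$

By induction, $\mathbb ER_k(\tau_n)\le Ce_k(T)\le Cn(nCT)^k/k!$. Thus $\sum_k2^kR_k(\tau_n)<\infty$ almost surely, for every $n$. For almost every $\omega$, we have $\tau_n(\omega)=T$ as soon as $n\ge\max\{K(\omega),Y_0(T,\omega)\}$. ∎

## 6. Proof of Theorem 1

Fix $\eta\in(a+\delta+\lambda,\sigma)$. Choose $\alpha_F,\alpha_B$ and a large $p$ such that

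$$\eta+\theta_F<\alpha_F<1-\tfrac1p,\qquad \eta+\theta_B<\alpha_B<\tfrac12-\tfrac2p.$$

**The solution map.** Let $\mathcal U$ be the space of adapted processes with continuous paths in $E_a$. For $u\in\mathcal U$, the processes $F(\cdot,u)$ and $B(\cdot,u)$ are measurable and adapted, with bounded paths. So $N_u$ has Lipschitz paths, and $M_u$ has $\alpha_B$-Hölder paths by (8). By (14), (16) and Lemma 4,

$$\Phi u=S(\cdot,0)u_0+\mathcal IN_u+\mathcal IM_u$$

defines a map $\Phi:\mathcal U\to\mathcal U$. By (13) and continuity of paths, its fixed points are exactly the pathwise mild solutions in $\mathcal U$.

**Three inequalities.** For $u,v\in\mathcal U$ put

$$
\begin{aligned}
Y_{u,v}(t)&=\int_0^t\Big(\|F(s,u)-F(s,v)\|_{-\theta_F}^p+\|B(s,u)-B(s,v)\|_{\gamma(H,E_{-\theta_B})}^p\Big)\,ds,\\
R_{u,v}(t)&=[N_u-N_v]_{\alpha_F,t}^p+[M_u-M_v]_{\alpha_B,t}^p.
\end{aligned}
$$

The Lipschitz conditions give

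$$Y_{u,v}(t)\le K\int_0^t\|u(s)-v(s)\|_a^p\,ds.\tag{17}$$

Hölder's inequality for $N_u-N_v$ and (7) for $M_u-M_v$ give, for every stopping time $\tau$,

$$\mathbb ER_{u,v}(\tau)\le C\,\mathbb EY_{u,v}(\tau).\tag{18}$$

Finally, (14) with $s=0$ and $\beta=a$ gives

$$\|\Phi u(t)-\Phi v(t)\|_a^p\le KR_{u,v}(t).\tag{19}$$

By (17)–(19), Lemma 5 applies to $Y_k=Y_{\Phi^ku,\Phi^kv}$ and $R_k=R_{\Phi^ku,\Phi^kv}$. So $R_k(T)=O(2^{-k})$ almost surely. Using (19) again, we obtain for all $u,v\in\mathcal U$

$$\sum_{k\ge0}\ \sup_{t\le T}\|\Phi^ku(t)-\Phi^kv(t)\|_a<\infty\qquad\text{almost surely}.\tag{20}$$

**Uniqueness.** If $u$ and $v$ are fixed points, all terms of (20) are equal. Hence they vanish.

**Existence.** Take $u=0$ and $v=\Phi0$ in (20). Then $U_k=\Phi^k0$ converges uniformly, almost surely, to some $U\in\mathcal U$. By (17), $Y_{U_k,U}(T)\to0$ almost surely. By Hölder's inequality and (8), $R_{U_k,U}(T)\to0$ in probability, and hence almost surely along a subsequence. Along that subsequence, (19) gives $U_{k+1}=\Phi U_k\to\Phi U$. Thus $U=\Phi U$.

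**Regularity.** Apply (14) with $\beta=a+\delta$. It shows that

$$U-S(\cdot,0)u_0=\mathcal IN_U+\mathcal IM_U$$

has Hölder paths in $E_{a+\delta}$ of exponent $\eta-a-\delta>\lambda$. In part 2 we may take $\eta$ so close to $a+\delta+\lambda$ that $u_0\in D^0_\eta$. Then (15) gives the same regularity for $S(\cdot,0)u_0$.

Since the exponent exceeds $\lambda$, the piecewise linear interpolants of these paths converge in $C^\lambda([0,T];E_{a+\delta})$. With Lemma 4, this gives strong measurability in that space. Likewise $U$ is strongly measurable in $C([0,T];E_a)$. ∎

## 7. A complement: moment estimates

When the constants are deterministic, Lemma 3 also yields the moment version of the theorem, [PV, Theorem 5.3]. This section is not needed for Theorem 1.

**Proposition 6.** *Assume (A), (E) and (N) with constants independent of $\omega$, and let $2<p<\infty$. Let $Z$ be the space of measurable adapted processes with*

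$$\|u\|_Z=\sup_t\|u(t)\|_{L^p(\Omega;E_a)}<\infty.$$

*If $w=S(\cdot,0)u_0$ belongs to $Z$, there is a pathwise mild solution $U\in Z$, unique up to $dt\otimes\mathbb P$-null sets. For $\delta,\lambda$ as in Theorem 1,*

$$\|U-w\|_{L^p(\Omega;W^{\lambda,p}(0,T;E_{a+\delta}))}\le C(1+\|w\|_Z).$$

*Proof.* Now $K$ is deterministic. Take $\eta,\alpha_F,\alpha_B$ as in Section 6, and choose $q>2$ with $\alpha_F<1-1/q$ and $\alpha_B<1/2-1/q$. With $h_j=2^{-j}t$,

$$f^\sharp_\alpha(t)\le\sum_{j\ge0}h_{j+1}^{-\alpha}\sup_{t-h_j\le s\le t}\|f(t)-f(s)\|.$$

For $f=\int_0^\cdot G\,dW$, inequality (6) and the inequalities of Minkowski and Hölder bound the $L^p(\Omega)$-norm of the $j$th supremum by $Ch_j^{1/2-1/q}\|G\|_{L^q(0,t;L^p(\Omega))}$. For $f=\int_0^\cdot g\,ds$ the bound is $h_j^{1-1/q}\|g\|_{L^q(0,t;L^p(\Omega))}$. The resulting series converge for $\alpha=\alpha_B$ and $\alpha=\alpha_F$, respectively.

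Thus for $u\in Z$ and each $t$, almost surely $\Phi u(t)$ is defined and (13) applies. The process $\Phi u$ is adapted by Lemma 4. It is jointly measurable, because truncating the integral in $I_{0,t}f$ at $(1-1/n)t$ gives adapted processes that are continuous on $(0,T]$ in $E_0$. Measurability passes to $E_{a+\delta}$ for $\Phi u-w$ as in Lemma 4.

Taking $L^p(\Omega)$-norms in (14) gives

$$\|\Phi u(t)-\Phi v(t)\|_{L^p(\Omega;E_a)}^q\le C\int_0^t\|u(s)-v(s)\|_{L^p(\Omega;E_a)}^q\,ds,\tag{21}$$

$$\|(\Phi u-w)(t)-(\Phi u-w)(s)\|_{L^p(\Omega;E_{a+\delta})}\le C|t-s|^{\eta-a-\delta}(1+\|u\|_Z).\tag{22}$$

By (22), $\Phi$ maps $Z$ into the complete subset of those $u$ for which $u-w\in C([0,T];L^p(\Omega;E_a))$. By (21), a power of $\Phi$ is a contraction, so $\Phi$ has a fixed point $U$. Gronwall's inequality applied to (21) gives uniqueness. With $v=0$ it also gives

$$\|U\|_Z\le C\|\Phi0\|_Z\le C(1+\|w\|_Z).$$

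Finally, take $u=U$ in (22). The case $s=0$ bounds the $L^p$-norm of $U-w$. Integrating the $p$th power against $|t-s|^{-1-\lambda p}\,ds\,dt$ bounds its Sobolev seminorm, since $\eta-a-\delta>\lambda$. ∎
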